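\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spanv}{span}

\title{A short proof of the spectral convergence of graph Laplacians\\ under lower Ricci curvature bounds}
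\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Inagaki's estimates for the eigenvalues and eigenvectors of random $\epsilon$-neighborhood graphs on manifolds with lower bounds on Ricci curvature and volume and an upper bound on diameter, and on their non-collapsed limits.
The proof needs no regularity theory on the graph and no transport map.
It also sharpens the estimates: the volume deficit of small balls enters only through its $L^1$ norm, with no negative power of $\epsilon$, and the constants do not depend on the Hessian of the density.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection*{Background}

Laplacian eigenmaps \cite{BN} and diffusion maps \cite{CL} describe a point cloud by the low eigenvectors of a graph Laplacian.
For points on a closed manifold, these vectors approximate eigenfunctions of a weighted Laplacian.
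Rates were obtained by Burago--Ivanov--Kurylev \cite{BIK} for deterministic nets, and in \cite{GGHS,CG,Aino} for random samples.
These works control the sectional curvature and the injectivity radius.

Inagaki \cite{In} showed that lower bounds on the Ricci curvature and the volume suffice, and extended the estimates to non-collapsed Ricci limit spaces.
In this setting small balls may be far from Euclidean on a set of small measure, and one has to prevent graph eigenvectors from concentrating there.
This is done in \cite{In} by a regularity theory on the random graph: a transport map, volume doubling, Poincar\'e and Nash inequalities, and a discrete Moser iteration.
Among later works, Divol \cite{Div} compares the graph with the nonlocal operator at the same scale $\epsilon$ on very general spaces, and Tiwari \cite{Tiw} compares the spectra of nets and manifolds up to multiplicative constants under a lower Ricci bound.
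We know of no other proof of the estimates in \cite{In}.

Here we prove them, in a stronger form, without that regularity theory.

\subsection*{Main theorems}

Fix $K,D,\alpha,\mathcal L,L\ge1$ and $v\in(0,1)$.
Consider a closed $m$-dimensional Riemannian manifold $(M,g)$, with distance $d$, and a probability density $\rho$ on it such that
\begin{equation}\label{eq:class}
\Ric_g\ge-(m-1)K,\quad \diam M\le D,\quad \vol M\ge v,\quad
\frac{\max\rho}{\min\rho}\le\alpha,\quad \Lip\rho\le\mathcal L .
\end{equation}
Put $\Delta^N_\rho f=\Delta_gf-2\langle\nabla\log\rho,\nabla f\rangle$, where $\Delta_g=-\operatorname{tr}\Hess$.
Suppose that $M$ is isometrically embedded in a Euclidean space, whose distance $\tilde d$ satisfies $d\le L\tilde d$ on $M$.
Draw $x_1,\dots,x_n$ independently from $\rho\vol$, with $n\ge3$, and set
\[
\epsilon=\Bigl(\frac{\log n}{n}\Bigr)^{\frac1{m+2}},\qquad
A_{ij}=\one_{\tilde d(x_i,x_j)<\epsilon},\qquad
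D_n=\operatorname{diag}\Bigl(\sum_jA_{ij}\Bigr),\qquad
L_n=\frac2{\epsilon^{2}}(\Id-D_n^{-1}A).
\]
Let $\omega_m$ be the volume of the Euclidean unit ball, and $V_K(r)$ that of an $r$-ball in the model space of curvature $-K$.
Following \cite{In}, we measure the volume deficit and the distortion of $\tilde d$ by
\[
\eta(x)=1-\frac{\vol B(x,\epsilon)}{V_K(\epsilon)},\qquad
V_{p,\epsilon}=\|\eta\|_{L^p(\vol)},\qquad
S_\epsilon=(\vol\otimes\vol)\{\tilde d<\epsilon\le d\}.
\]
Eigenvalues are numbered from $0$. Write
\[
\delta_0=\epsilon^{\min\{1,m/2\}}+V_{1,\epsilon}+\epsilon^{-m}S_\epsilon .
\]

\begin{theorem}\label{thm:EV}
For each $k\ge1$ there is $C=C(m,K,D,v,\alpha,\mathcal L,L,k)$ with the following property.
If $\beta\ge1$ and $C\sqrt\beta\,\epsilon\le1$, then
\[
|\lambda_k(\Delta^N_\rho)-(m+2)\lambda_k(L_n)|\le C\delta_0
\]
outside an event of probability at most $Cn^{-\beta}$.
\end{theorem}

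\begin{theorem}\label{thm:EF}
In Theorem~\ref{thm:EV}, write $\lambda_j=\lambda_j(\Delta^N_\rho)$ and suppose that $\gamma=\frac12\min\{\lambda_k-\lambda_{k-1},\lambda_{k+1}-\lambda_k,1\}$ is positive.
Put $w_i=(D_n)_{ii}/(n(n-1)\omega_m\epsilon^m)$.
Outside the same event, for each eigenvector $u$ belonging to $\lambda_k(L_n)$ with $\sum_iw_iu_i^2=1$, there is an eigenfunction $f$ belonging to $\lambda_k$ with $\int f^2\rho^2\,d\vol=1$ and
\[
\sum_iw_i|f(x_i)-u_i|^2\le C\Bigl(\delta_0+\frac{\delta_0^2}{\gamma^2}\Bigr).
\]
\end{theorem}

H\"older's inequality gives
\[
\delta_0\le C\bigl(\epsilon^{\frac m{m+2}}+V_{m+2,\epsilon}\,\epsilon^{-\frac2{m+2}}+\epsilon^{-m}S_\epsilon\bigr),
\]
and the right side is the error in \cite[Theorems 1.1 and 1.2]{In}.
Also $\delta_0\le C$, so the bound in Theorem~\ref{thm:EF} is at most $C\delta_0/\gamma^2$.
Hence both theorems of \cite{In} follow, without the assumption $\Hess\log\rho\le H$ made there.\footnote{In \cite[Theorem 1.2]{In} we read the second gap in $\gamma$ as $\lambda_{k+1}-\lambda_k$. The left side printed there has an additional factor $1/n$, which only weakens the claim.}

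The general result is Theorem~\ref{thm:full}.
It covers arbitrary $\epsilon$ and $n$, pseudo-metrics, clusters of eigenvalues, the unnormalized Laplacian and limit spaces.
Corollary~\ref{cor:In} deduces from it the full versions \cite[Theorems 7.1--7.4]{In}.
On any fixed non-collapsed limit space, $V_{1,\epsilon}\to0$ as $\epsilon\to0$, since almost every point has volume density one \cite{CC1}.
Thus the spectra converge whenever $\epsilon^{-m}S_\epsilon\to0$.
This includes the two-dimensional spindle, for which \cite{In} gives only boundedness.

\subsection*{Strategy of the proof}

Let $\E$ and $\E_n$ be the continuous and discrete energies, and let $\Lambda$ be the usual interpolation from vectors to functions.
There are three steps.
\begin{enumerate}
\item[\textbf{i)}] \textbf{One defect form.}
We prove $\E(\Lambda u)\le\E_n(u)+\D(u)$ for a nonnegative quadratic form $\D$.
This form need not be small compared with $\E_n$.
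It is only bounded by $C\E_n$, and small on Lipschitz functions.
\item[\textbf{ii)}] \textbf{A discriminant in place of Moser iteration.}
Split $u=f+h$, where $f$ is a combination of low eigenfunctions of $M$ and $\Lambda h$ has only high frequencies.
The inequality in i) is an equality at $f$, up to a small error $\delta$.
Applied to $f+th$ for all real $t$, it shows that the cross term $\E_n(f,h)$ has size $\sqrt\delta$.
Such a term moves the eigenvalues only by $O(\delta)$.
No pointwise or $L^p$ information on graph eigenvectors is used.
\item[\textbf{iii)}] \textbf{One concentration argument.}
All sampling errors enter through averages over $M$.
Their means are bounded by variance computations, and moving one sample point changes them by $O(1/n)$.
\end{enumerate}

Several ingredients come from earlier work.
The interpolation kernel and Lemma~\ref{lem:liouville} go back to \cite{BIK}, and we use the kernel in the form of \cite{Aino,In}.
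Comparing an integral with a sample sum through the coefficient of each $(u_i-u_j)^2$ is the idea of \cite[Lemma 6.3]{In}; we apply it to a local variance instead of $|\nabla\Lambda u|^2$.
That cross terms affect eigenvalues quadratically is the classical mechanism of Rayleigh--Ritz estimates \cite{BO}.
Residuals of graph Laplacians are measured in the dual energy norm in \cite{GLV,Div}, by means of multiscale Poincar\'e inequalities.
Step ii) is also close in spirit to the theory of coefficient perturbations of small volume \cite{CV}.

\subsection*{Organization}

Section~\ref{sec:pre} fixes the setting.
Section~\ref{sec:data} contains the probabilistic estimates, and Section~\ref{sec:int} constructs the defect form.
Section~\ref{sec:spec} proves the theorems.
Appendix~\ref{app} proves the Lipschitz bound for eigenfunctions of $M$.

\section{Preliminaries}\label{sec:pre}

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $m,K,D,v,\alpha,\mathcal L,L$ and on the number of eigenfunctions under consideration.
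From now on $\epsilon$ is any positive number below such a constant.
For a bilinear form we abbreviate $\E(f,f)$ to $\E(f)$.

\subsection{Weighted manifolds and their small balls}

Let $(M,\rho)$ satisfy \eqref{eq:class}.
Fix $\kappa\in\{1,2\}$ and set
\[
\mu=\rho\vol,\qquad \nu=\rho^\kappa\vol,\qquad \E(f)=\int_M|\nabla f|^2\rho^2\,d\vol .
\]
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, applied to functions, refer to $L^2(\nu)$.
Let $\Delta$ be the operator of $\E$ on $L^2(\nu)$, with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $f_j$.
For $\kappa=2$ it is $\Delta^N_\rho$.
For $\kappa=1$ it is $\Delta_\rho/\vol M$ in the notation of \cite{In}.

By the Bishop--Gromov theorem, $0\le\eta\le1$ and, for $0<r<r'\le1$,
\begin{equation}\label{eq:vol}
\rho\asymp1,\qquad \vol B(x,r)\asymp r^m,\qquad
\vol\bigl(B(x,r')\setminus B(x,r)\bigr)\le V_K(r')-V_K(r).
\end{equation}
The eigenvalues of $\Delta_g$ lie between $cj^{2/m}$ and $Cj^2$, by \cite[Theorem 3]{BBG} and \cite{Cheng} respectively.
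Since $\rho\asymp1$, the min-max principle gives
\begin{equation}\label{eq:weyl}
cj^{2/m}\le\lambda_j\le Cj^2 .
\end{equation}
Put $\|f\|_{\Lip}=\|f\|_\infty+\Lip f$.
For an integer $Q$, Lemma~\ref{lem:lip} and \eqref{eq:weyl} give
\begin{equation}\label{eq:lip}
\|f\|_{\Lip}\le C(Q)\|f\|\qquad\text{for } f\in\F:=\spanv\{f_0,\dots,f_Q\}\subset C^1(M).
\end{equation}

Let $\log_xy\in T_xM$ be the initial velocity of a minimizing geodesic $[0,1]\to M$ from $x$ to $y$, chosen in a Borel way.

\begin{lemma}\label{lem:ball}
Let $G$ be a Borel function on the unit ball of $T_xM$, with $|G|\le1$ and mean value $\overline G$. Then
\[
\Bigl|\frac1{\omega_m\epsilon^m}\int_{B(x,\epsilon)}G(\epsilon^{-1}\log_xy)\,d\vol(y)-\overline G\Bigr|\le\eta(x)+C\epsilon^2 .
\]
\end{lemma}

\begin{proof}
The first term is the mean of $Gj$, where $j(z)$ is the Jacobian of $\exp_x$ at $\epsilon z$, set to zero beyond the cut locus.
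Bishop's inequality gives $j\le1+C\epsilon^2$, so $|j-1|\le1-j+2C\epsilon^2$.
The mean of $j$ is $\vol B(x,\epsilon)/(\omega_m\epsilon^m)\ge1-\eta(x)$.
\end{proof}

\begin{lemma}\label{lem:liouville}
For $f\in C^1(M)$,
\[
\frac{m+2}{\omega_m\epsilon^{m+2}}\iint_{d(x,y)<\epsilon}(f(x)-f(y))^2\,d\mu(x)\,d\mu(y)\le(1+C\epsilon)\E(f).
\]
\end{lemma}

\begin{proof}
Use polar coordinates $y=c_e(r)$, where $c_e$ is the geodesic with unit initial velocity $e\in T_xM$.
The volume element is at most $(1+C\epsilon^2)r^{m-1}dr\,de$, and
\[
(f(x)-f(y))^2\rho(x)\rho(y)\le(1+C\epsilon)\,r\int_0^r\langle\nabla f,c_e'(t)\rangle^2\rho(c_e(t))^2\,dt .
\]
The geodesic flow preserves $de\,d\vol(x)$, and $\int\langle\nabla f,e\rangle^2de=\omega_m|\nabla f|^2$.
So the double integral is at most $(1+C\epsilon)\,\omega_m\E(f)\int_0^\epsilon r^{m+1}dr$.
\end{proof}

\subsection{Non-collapsed limit spaces}\label{sec:lim}

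As in \cite{In}, a \emph{limit space} $(M,d,\rho)$ is a Gromov--Hausdorff limit of weighted manifolds $(M_t,d_t,\rho_t)$ that satisfy \eqref{eq:class} and $\Hess\log\rho_t\le H$ for some $H$, with $\rho_t(x_t)\to\rho(x)$ whenever $x_t\to x$.
We realize the convergence inside one compact metric space.
On a limit space $\vol$ denotes $\mathcal H^m$, we take $\kappa=2$, and $\Delta=\Delta^N_\rho$ is the Cheeger--Colding Laplacian \cite{CC3}, that is, the operator of the Cheeger energy $\E$ of $(M,d,\nu)$.
We use two known theorems.

First, the volume measures converge weakly \cite[Theorem 5.9]{CC1}.
Hence \eqref{eq:vol} holds on $M$ and metric spheres are null.
It follows that $\eta_t(x_t)\to\eta(x)$ whenever $x_t\to x$, and so $V_{1,\epsilon}(M_t)\to V_{1,\epsilon}(M)$.

Second, for a convergent sequence of $\mathrm{RCD}(K',N')$ spaces of bounded diameter, the eigenvalues converge and the Cheeger energies converge in the sense of Mosco \cite[Theorems 6.8 and 7.8]{GMS}.
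This applies to $(M_t,d_t,\rho_t^2\vol)$ with $N'=m+1$, by the bounds on $\nabla\log\rho_t$ and $\Hess\log\rho_t$.
This is our only use of $H$, and it is qualitative.

By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the eigenfunctions $f^t_0,\dots,f^t_l$ converge uniformly.
The limits are Lipschitz and orthonormal, and Mosco convergence gives $\E(f_j)\le\lambda_j$.
By induction on $j$, they are eigenfunctions belonging to $\lambda_0,\dots,\lambda_l$.

\subsection{Graphs on data sets}

Let $X=(x_1,\dots,x_n)\in M^n$, and put
\[
N=(n-1)\omega_m\epsilon^m,\quad R=L+1,\quad d_{ij}=d(x_i,x_j),\quad B_i=B(x_i,\epsilon),\quad \mu_n=\frac1n\sum_i\delta_{x_i}.
\]
A function on $M$ is identified with the vector of its values on $X$.
A symmetric matrix $A$ with entries in $\{0,1\}$ defines
\[
\E_n(u)=\frac{m+2}{nN\epsilon^2}\sum_{i,j}A_{ij}(u_i-u_j)^2,\qquad
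\|u\|_n^2=\sum_jw_ju_j^2,\qquad
nw_j=\begin{cases}1,&\kappa=1,\\ \frac1N\sum_iA_{ij},&\kappa=2.\end{cases}
\]
Let $\lambda_0^n\le\lambda^n_1\le\cdots$ be the eigenvalues of $\E_n$ with respect to $\|\cdot\|_n$.
For $\kappa=2$ they are those of $(m+2)L_n$.
For $\kappa=1$ they are those of the unnormalized Laplacian of \cite{In}, multiplied by $(m+2)/\vol M$.
The factor $\vol M\asymp1$ affects only the constants.

\begin{definition}
The matrix $A$ is \emph{admissible} if $\one_{d_{ij}<\epsilon/2}\le A_{ij}\le\one_{d_{ij}<R\epsilon}$ for $i\ne j$.
Let $A^0_{ij}=\one_{d_{ij}<\epsilon}$, and let $\E^0_n$ be the energy of $A^0$.
The \emph{mismatch} of $A$ is
\[
\sigma=\frac1{nN}\sum_{i,j}|A_{ij}-A^0_{ij}| .
\]
\end{definition}

Let $\tilde d$ be a Borel pseudo-metric with
\begin{equation}\label{eq:pseudo}
\tilde d-\tau\le d\le L\tilde d+\tau,\qquad 0\le\tau\le\epsilon/4 .
\end{equation}
The \emph{graph of $\tilde d$} has $A_{ij}=\one_{\tilde d(x_i,x_j)<\epsilon}$; its loops may be kept or deleted.
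It is admissible, because
\begin{equation}\label{eq:room}
d<3\epsilon/4\ \Longrightarrow\ \tilde d<\epsilon\ \Longrightarrow\ d<(L+\tfrac14)\epsilon .
\end{equation}

\section{Data sets: Concentration of the averaged errors}\label{sec:data}

Let $X$ have law $\mu^{\otimes n}$.
\emph{With high probability} means with probability at least
\begin{equation}\label{eq:prob}
1-C\epsilon^{-m}e^{-cn\epsilon^m}.
\end{equation}
After enlarging $C$, this is vacuous unless $n\epsilon^m$ is large.
So we assume throughout that $N\asymp n\epsilon^m$ exceeds a large constant.

Call $X$ \emph{regular} if every ball of radius $\epsilon/8$ contains at least $c_0N$ of the $x_i$, and every ball of radius $2R\epsilon$ contains at most $C_0N$ of them.
Let $d_H(X,X')$ be the number of coordinates in which $X$ and $X'$ differ.
The next two lemmas hold on manifolds and on limit spaces.

\begin{lemma}\label{lem:conc}
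For suitable constants $c_0,C_0$, the data set is regular with high probability.
Moreover, let $Z\ge0$ be a Borel function on $M^n$ such that
\begin{equation}\label{eq:ham}
|Z(X)-Z(X')|\le Cd_H(X,X')/n\qquad\text{for regular }X,X'.
\end{equation}
Then $Z\le4\,\Ex Z+C\epsilon^{m/2}$ with high probability.
\end{lemma}

\begin{proof}
By \eqref{eq:vol}, $M$ is covered by at most $C\epsilon^{-m}$ balls $B(p,\epsilon/16)$.
The numbers of points in $B(p,\epsilon/16)$ and $B(p,3R\epsilon)$ are binomial with means $\asymp N$.
Chernoff's bound and a union bound show that all of them are within a factor $2$ of their means with high probability.
This implies regularity.

We may assume that regularity has probability at least $3/4$.
By Markov's inequality, the set $\mathcal A$ of regular $X$ with $Z\le4\,\Ex Z$ has probability at least $1/2$.
For any product measure,
\[
\mathbb P(\mathcal A)\,\mathbb P(d_H(X,\mathcal A)\ge s)\le e^{-s^2/n};
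\]
see \cite[Proposition 2.1.1]{Tal}.
Take $s=n\epsilon^{m/2}$ and apply \eqref{eq:ham}.
\end{proof}

\begin{lemma}\label{lem:mis}
With high probability, the graph of $\tilde d$ satisfies
\[
\sigma\le C\bigl(\epsilon^{m/2}+N^{-1}+\epsilon^{-m}S_\epsilon+\tau/\epsilon\bigr).
\]
\end{lemma}

\begin{proof}
If $i\ne j$ and $A_{ij}\neq A^0_{ij}$, then either $\tilde d(x_i,x_j)<\epsilon\le d_{ij}$ or $\epsilon-\tau\le d_{ij}<\epsilon$.
So \eqref{eq:vol} gives $\Ex\sigma\le N^{-1}+C\epsilon^{-m}(S_\epsilon+\tau\epsilon^{m-1})$.
In a regular data set, each index lies in at most $CN$ pairs with $d_{ij}<R\epsilon$.
Hence $\sigma$ satisfies \eqref{eq:ham}.
\end{proof}

Now let $M$ be a manifold.
For $x\in M$, put $J=J(x)=\{j:x\in B_j\}$ and $z_j=\epsilon^{-1}\log_xx_j$.
The means of $1$, $z$ and $z\otimes z$ over the unit ball are $1$, $0$ and $\Id/(m+2)$.
Accordingly we define the local error
\[
\zeta(x)=\epsilon+\eta(x)+\Bigl|\frac{\#J}N-\rho(x)\Bigr|+\Bigl|\frac1N\sum_{j\in J}z_j\Bigr|
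+\Bigl\|\frac1N\sum_{j\in J}z_j\otimes z_j-\frac{\rho(x)}{m+2}\Id\Bigr\|_{\rm op}
\]
and the error on an intersection of two balls,
\[
b_{ij}=\Bigl|\vol(B_i\cap B_j)-\int_{B_i\cap B_j}\rho^{-1}\,d\mu_n\Bigr| .
\]
For regular $X$ we have $\zeta\le C$ and $b_{ij}\le C\epsilon^m$.
We need only the three quantities
\[
Z_1=\int\zeta\,d(\mu+\mu_n),\qquad
Z_2=\frac1{N^2}\sum_{i\ne j}b_{ij},\qquad
Z_3=\max_{f\in\F,\ \|f\|=1}\bigl(\E^0_n(f)-\E(f)\bigr)_+ .
\]

\begin{proposition}\label{prop:Z}
With constants depending also on $Q$, with high probability $X$ is regular and
\[
Z_1+Z_2+Z_3\le C\bigl(\epsilon^{\min\{1,m/2\}}+N^{-1/2}+V_{1,\epsilon}\bigr).
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:conc}, and first bound the means.

Fix $x$ and an orthonormal basis of $T_xM$.
Each entry of the three normalized sums in $\zeta(x)$ has the form $N^{-1}\sum_jG(x_j)$ with $|G|\le\one_{B(x,\epsilon)}$, so its variance is $O(1/N)$.
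By Lemma~\ref{lem:ball} and the Lipschitz bound on $\rho$, its mean differs from the value subtracted in $\zeta$ by $O(\epsilon+\eta(x)+1/n)$.
Thus $\Ex\zeta(x)\le C(\epsilon+\eta(x)+N^{-1/2})$.
Conditioning on $x_k=x$ changes this by $O(1/N)$.
Hence $\Ex Z_1\le C(\epsilon+V_{1,\epsilon}+N^{-1/2})$.

Next, $b_{ij}=0$ unless $d_{ij}<2\epsilon$, an event of probability $O(\epsilon^m)$.
Given $x_i$ and $x_j$, a variance bound for the other $n-2$ points shows that $b_{ij}$ has mean $O(1/n+(\epsilon^m/n)^{1/2})$.
Hence $\Ex Z_2\le CN^{-1/2}$.

Finally, let $U_{ab}=\E^0_n(f_a,f_b)$ for $a,b\le Q$.
By \eqref{eq:lip}, $U_{ab}=(nN)^{-1}\sum_{i\ne j}G(x_i,x_j)$ with $|G|\le C\one_{d<\epsilon}$.
Terms with disjoint indices are independent, so
\[
\operatorname{Var}U_{ab}\le C(nN)^{-2}(n^3\epsilon^{2m}+n^2\epsilon^m)\le C/N .
\]
Lemma~\ref{lem:liouville} gives $Z_3\le C\epsilon+\sum_{a,b}|U_{ab}-\Ex U_{ab}|$.
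Hence $\Ex Z_3\le C(\epsilon+N^{-1/2})$.

It remains to check \eqref{eq:ham}.
Let $X$ and $X'$ be regular and differ in $s$ coordinates, and let $Y$ list the $2s$ old and new positions.
The function $\zeta$ changes by at most $CN^{-1}\sum_{y\in Y}\one_{B(y,\epsilon)}$, whose integral against $\mu+\mu_n$ is $O(s/n)$.
The measure $\mu_n$ changes by at most $2s/n$ in total variation.
This settles $Z_1$.
In each data set, at most $CsN$ pairs with $d_{ij}<2\epsilon$ contain a moved index.
Each contributes $O(1/(nN))$ to $Z_2$, and to $\E_n^0(f)$ for unit $f\in\F$.
This settles $Z_3$.
For any other pair, $y\in Y$ changes $b_{ij}$ by $O(1/n)$, and only if $x_i,x_j\in B(y,\epsilon)$.
There are at most $CN^2$ such pairs for each $y$, which settles $Z_2$.
\end{proof}

\section{Interpolation maps: Comparison of energies and norms}\label{sec:int}

This section is deterministic.
Here $M$ is a manifold, $X$ is regular and $A$ is admissible, and no constant depends on $Q$.

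\begin{lemma}\label{lem:long}
Let $W_r(u)=(nN\epsilon^2)^{-1}\sum_{d_{ij}<r}(u_i-u_j)^2$. Then $W_{R\epsilon}\le C\E_n$.
\end{lemma}

\begin{proof}
Since $W_{\epsilon/2}\le\E_n$, it suffices to show $W_{3r/2}\le CW_r$ for $\epsilon/2\le r\le R\epsilon$.
If $d_{ij}<3r/2$, at least $c_0N$ points $x_k$ lie within $\epsilon/8$ of a midpoint of $x_i$ and $x_j$.
They satisfy $d_{ik},d_{kj}<r$.
Average $(u_i-u_j)^2\le2(u_i-u_k)^2+2(u_k-u_j)^2$ over these $k$, and sum over $(i,j)$.
Each pair on the right is used at most $CN$ times.
\end{proof}

\begin{definition}
Put $\psi(x,y)=\frac{m+2}2\bigl(1-d(x,y)^2/\epsilon^2\bigr)_+$, and define
\[
\theta(x)=\frac1N\sum_j\psi(x,x_j),\qquad \chi_j(x)=\frac{\psi(x,x_j)}{N\theta(x)},\qquad \Lambda u=\sum_ju_j\chi_j .
\]
\end{definition}

Regularity gives $\theta\asymp1$ and $\#J\asymp N$.
So the $\chi_j$ form a Lipschitz partition of unity with $0\le\chi_j\le CN^{-1}\one_{B_j}$.
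In particular,
\begin{equation}\label{eq:approx}
\|\Lambda f-f\|_\infty\le\epsilon\Lip f .
\end{equation}
Since $\theta=\frac{m+2}{2N}\sum_{j\in J}(1-|z_j|^2)$, the definition of $\zeta$ gives $\theta=\rho+O(\zeta)$.

\begin{proposition}\label{prop:energy}
There is a nonnegative quadratic form $\D$ on $\R^n$ such that, for all $u\in\R^n$ and all Lipschitz $f$,
\[
\E(\Lambda u)\le\E_n(u)+\D(u),\qquad \D(u)\le C\E_n(u),\qquad \D(f)\le C(Z_1+Z_2+\sigma)(\Lip f)^2 .
\]
\end{proposition}

\begin{proof}
We compare both energies with a local variance.
For $x\in M$, let $\bar u$ be the mean of $(u_j)_{j\in J}$, and put
\[
s^2=\frac1N\sum_{j\in J}(u_j-\bar u)^2,\qquad
q(x)=\frac{m+2}{2N^2\epsilon^2}\sum_{i,j\in J}(u_i-u_j)^2=\frac{m+2}{\epsilon^2}\,\frac{\#J}{N}\,s^2 .
\]
For almost every $x$, the gradient of $\psi(\cdot,x_j)$ is $(m+2)z_j/\epsilon$ if $j\in J$, and zero otherwise.
Therefore
\[
\frac{\epsilon\theta}{m+2}\nabla\Lambda u=\frac1N\sum_{j\in J}(u_j-\bar u)z_j+(\bar u-\Lambda u)\frac1N\sum_{j\in J}z_j .
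\]
Pair the first term with a unit vector and apply the Cauchy--Schwarz inequality: its length is at most $s\,(\rho/(m+2)+\zeta)^{1/2}$.
The second term has length at most $Cs\zeta$, because $|\bar u-\Lambda u|^2\le\sum_j\chi_j(u_j-\bar u)^2\le Cs^2$.
Both $\theta$ and $\#J/N$ are $\asymp1$ and equal to $\rho+O(\zeta)$, and $\zeta\le C$.
It follows that
\begin{equation}\label{eq:up}
\rho^2|\nabla\Lambda u|^2\le(1+C\zeta)q\qquad\text{almost everywhere}.
\end{equation}
At a sample point $x=x_k$, the mean $\bar u$ minimizes the sum of squared deviations, so
\begin{equation}\label{eq:down}
\frac{m+2}{N\epsilon^2}\sum_{j\in J}(u_j-u_k)^2\ge\frac N{\#J}\,q\ge(\rho^{-1}-C\zeta)q .
\end{equation}
Integrate \eqref{eq:up} against $\vol$ and \eqref{eq:down} against $\mu_n$, and subtract:
\[
\E(\Lambda u)-\E^0_n(u)\le\int q\,d\vol-\int q\rho^{-1}\,d\mu_n+C\int\zeta q\,d(\mu+\mu_n).
\]
The term $(u_i-u_j)^2$ occurs in $q(x)$ exactly when $x\in B_i\cap B_j$.
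So the first claim holds with
\[
\D(u)=\frac C{nN\epsilon^2}\sum_{i\ne j}\xi_{ij}(u_i-u_j)^2,\qquad
\xi_{ij}=|A_{ij}-A_{ij}^0|+\frac nN\Bigl(b_{ij}+\int_{B_i\cap B_j}\zeta\,d(\mu+\mu_n)\Bigr).
\]
We have $\xi_{ij}\le C\one_{d_{ij}<R\epsilon}$, so Lemma~\ref{lem:long} gives the second claim.
The third follows from
\[
\frac1{nN}\sum_{i\ne j}\xi_{ij}\le\sigma+Z_2+\int\Bigl(\frac{\#J}N\Bigr)^2\zeta\,d(\mu+\mu_n)\le\sigma+Z_2+CZ_1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:norm}
We have $w_j\asymp1/n$ and, for all $u\in\R^n$,
\begin{equation}\label{eq:coarse}
c\|\Lambda u\|^2\le\|u\|_n^2\le C\|\Lambda u\|^2+C\epsilon^2\E_n(u).
\end{equation}
There are numbers $0\le e_j\le C$ with $\frac1n\sum_je_j\le C(Z_1+\sigma)$ such that, for all Lipschitz $f$,
\begin{equation}\label{eq:mass}
|\langle f,u\rangle_n-\langle f,\Lambda u\rangle|\le C\|f\|_{\Lip}\,\frac1n\sum_je_j|u_j| .
\end{equation}
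\end{proposition}

\begin{proof}
Put $\hat w_j=\int\chi_j\,d\nu$.
Regularity and \eqref{eq:vol} give $w_j\asymp\hat w_j\asymp1/n$.
Moreover,
\[
\sum_j\hat w_ju_j^2-\|\Lambda u\|^2=\frac12\sum_{i,j}(u_i-u_j)^2\int\chi_i\chi_j\,d\nu .
\]
The right side lies between $0$ and $C\epsilon^2W_{2\epsilon}(u)$, so Lemma~\ref{lem:long} yields \eqref{eq:coarse}.

The identity
\[
\langle f,u\rangle_n-\langle f,\Lambda u\rangle=\sum_ju_j\Bigl((w_j-\hat w_j)f(x_j)+\int(f(x_j)-f)\chi_j\,d\nu\Bigr)
\]
gives \eqref{eq:mass} with $e_j=\epsilon+n|w_j-\hat w_j|\le C$.
On $B_j$ we have $\rho^\kappa/\theta=\rho(x_j)^{\kappa-1}+O(\zeta)$.
The function $\frac{m+2}2(1-|z|^2)$ has mean $1$ on the unit ball, and $1/n\le C\epsilon$.
So Lemma~\ref{lem:ball} at $x_j$ gives
\[
n\hat w_j=\rho(x_j)^{\kappa-1}+O\Bigl(\zeta(x_j)+\epsilon^{-m}\int_{B_j}\zeta\,d\mu\Bigr).
\]
Directly from the definitions,
\[
nw_j=\rho(x_j)^{\kappa-1}+O\Bigl(\zeta(x_j)+\frac1N\sum_i|A_{ij}-A^0_{ij}|\Bigr).
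\]
Average over $j$, and use $\#J\le CN$ and $\epsilon\le Z_1$.
\end{proof}

\section{Spectral estimates on manifolds and on their limits}\label{sec:spec}

Fix $l\ge1$.

\begin{definition}
A graph is \emph{$\delta$-accurate} if the following hold.
\begin{enumerate}
\item[(a)] $|\lambda^n_j-\lambda_j|\le\delta$ for $0\le j\le l$.
\item[(b)] Suppose that $1\le k\le l$ and $\gamma=\frac12\min\{\lambda_k-\lambda_{k-1},\lambda_{l+1}-\lambda_l,1\}>0$.
Let $\phi_k,\dots,\phi_l$ be any orthonormal eigenvectors belonging to $\lambda^n_k,\dots,\lambda^n_l$.
Then $\spanv\{f_k,\dots,f_l\}$ has an orthonormal basis $g_k,\dots,g_l$ with
\[
\|g_j-\phi_j\|_n^2\le\delta+\delta^2/\gamma^2,\qquad |\langle g_i,g_j\rangle_n-\one_{i=j}|\le\delta .
\]
\end{enumerate}
\end{definition}

We now choose $Q$.
By \eqref{eq:weyl}, there is a constant $T$ with $T\ge2\lambda_l+2$ on every manifold satisfying \eqref{eq:class}.
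Let
\[
\mathcal W=\{h\in\R^n:\Lambda h\perp\F\}.
\]
For regular $X$, admissible $A$ and $h\in\mathcal W$, Proposition~\ref{prop:energy} gives $\lambda_{Q+1}\|\Lambda h\|^2\le\E(\Lambda h)\le C\E_n(h)$.
Then \eqref{eq:coarse} gives $\|h\|_n^2\le C(\lambda_{Q+1}^{-1}+\epsilon^2)\E_n(h)$, with $C$ independent of $Q$.
Using \eqref{eq:weyl} again, we fix a constant $Q\ge l$ and take $\epsilon$ small, so that
\begin{equation}\label{eq:high}
T\|h\|_n^2\le\E_n(h)\qquad(h\in\mathcal W).
\end{equation}

\begin{proposition}\label{prop:det}
On a manifold, let $X$ be regular and $A$ admissible, and put $\delta=Z_1+Z_2+Z_3+\sigma$.
Then the graph is $C\delta$-accurate.
\end{proposition}

\begin{proof}
Note that $\epsilon\le\delta$. We use \eqref{eq:lip} throughout.

\emph{Step 1: the splitting.}
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto $\F$.
By \eqref{eq:approx}, the map $\Pi\Lambda\colon\F\to\F$ is within $C\epsilon\le1/2$ of the identity, so it is invertible.
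Hence each $u\in\R^n$ is uniquely $f+h$ with $f\in\F$ and $h\in\mathcal W$.
Also $\|f\|_n\asymp\|f\|$ on $\F$, by \eqref{eq:approx} and \eqref{eq:coarse}.

\emph{Step 2: the cross terms.}
We claim that, for $f,g\in\F$ and $h\in\mathcal W$,
\begin{align}
|\E_n(f,g)-\E(f,g)|+|\langle f,g\rangle_n-\langle f,g\rangle|&\le C\delta\|f\|\|g\|,\label{eq:diag}\\
|\E_n(f,h)|+|\langle f,h\rangle_n|&\le C\sqrt\delta\,\|f\|\,\E_n(h)^{1/2}.\label{eq:cross}
\end{align}
For the inner products, \eqref{eq:diag} follows from \eqref{eq:mass} and \eqref{eq:approx}.
The bound on $\langle f,h\rangle_n$ follows from \eqref{eq:mass}, the Cauchy--Schwarz inequality and \eqref{eq:high}, since $\langle f,\Lambda h\rangle=0$ and $\frac1n\sum_je_j^2\le C\delta$.

For the energies, let $\|f\|=1$.
The definitions of $Z_3$ and $\sigma$ give
\begin{equation}\label{eq:upper}
\E_n(f)\le\E(f)+C\delta .
\end{equation}
Let $t\in\R$ and $y=\Lambda(f+th)$.
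As $\Delta f\in\F$ is orthogonal to $\Lambda h$, we have $\E(f,y)=\langle\Delta f,\Lambda f\rangle=\E(f)+O(\epsilon)$.
Since $\E(y-f)\ge0$, Proposition~\ref{prop:energy} gives
\begin{align*}
\E(f)-C\epsilon\le2\E(f,y)-\E(f)\le\E(y)&\le\E_n(f+th)+2\D(f)+2t^2\D(h)\\
&\le\E_n(f)+2t\,\E_n(f,h)+Ct^2\E_n(h)+C\delta .
\end{align*}
At $t=0$ this is the reverse of \eqref{eq:upper}, and polarization gives \eqref{eq:diag}.
Inserting \eqref{eq:upper}, we get
\[
0\le C\delta+2t\,\E_n(f,h)+Ct^2\E_n(h)\qquad\text{for all }t\in\R .
\]
The discriminant is nonpositive, which gives \eqref{eq:cross}.

\emph{Step 3: eigenvalues.}
Let $j\le l$.
By \eqref{eq:diag} and the min-max principle on $\spanv\{f_0,\dots,f_j\}$, we have $\lambda_j^n\le\lambda_j+C\delta$.
For the lower bound, put $\mathcal B_\lambda=\E_n-\lambda\langle\cdot,\cdot\rangle_n$, where $0\le\lambda\le T/2$.
By \eqref{eq:high}, $\mathcal B_\lambda(h)\ge\frac12\E_n(h)$ on $\mathcal W$.
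So Step 2 gives a constant $C_1$, independent of $\lambda$, with
\begin{align*}
\mathcal B_\lambda(f+h)&\ge\E(f)-(\lambda+C\delta)\|f\|^2-C\sqrt\delta\,\|f\|\,\E_n(h)^{1/2}+\tfrac12\E_n(h)\\
&\ge\E(f)-(\lambda+C_1\delta)\|f\|^2 .
\end{align*}
Take $\lambda=\lambda_j-C_1\delta$; if this is negative, there is nothing to prove.
Then $\mathcal B_\lambda\ge0$ on the subspace where $f\perp f_0,\dots,f_{j-1}$, which has codimension $j$.
Hence $\lambda^n_j\ge\lambda_j-C_1\delta$.

\emph{Step 4: eigenvectors.}
By \eqref{eq:diag}, the second inequality in (b) holds for every orthonormal basis.
The first is trivial unless $\vartheta=\sqrt\delta+\delta/\gamma$ is below a small constant, so assume that it is.
For $k\le j\le l$, write $\phi_j=f+h$ and $\lambda=\lambda_j^n$.
Then $\lambda\le T/2$ and $\mathcal B_\lambda(\phi_j,\cdot)=0$.
Testing with $h$ gives
\[
\tfrac12\E_n(h)\le-\mathcal B_\lambda(f,h)\le C\sqrt\delta\,\|f\|\,\E_n(h)^{1/2}.
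\]
Thus $\|h\|_n^2\le\E_n(h)\le C\delta\|f\|^2$.
As $\|f\|\le C(1+\|h\|_n)$, it follows that $\|f\|\le C$.
Testing with $g=(\Delta-\lambda)f\in\F$ gives
\[
\|g\|^2\le\mathcal B_\lambda(f,g)+C\delta\|g\|=-\mathcal B_\lambda(h,g)+C\delta\|g\|\le C\delta\|g\| .
\]
By Step 3, $|\lambda-\lambda_i|\ge\gamma$ for $i\notin[k,l]$.
So $f$ is within $C\delta/\gamma$ of its projection $g_j'$ onto $\spanv\{f_k,\dots,f_l\}$, and $\|g_j'-\phi_j\|_n\le C\vartheta$.
By \eqref{eq:diag}, the Gram matrix $G$ of the $g'_j$ in $L^2(\nu)$ is $\Id+O(\vartheta)$.
The functions $g_j=\sum_i(G^{-1/2})_{ji}\,g'_i$ form the required basis.
\end{proof}

\begin{theorem}\label{thm:full}
There are $c,C>0$, depending only on $m,K,D,v,\alpha,\mathcal L,L,l$, with the following property.
Let $(M,\rho)$ be a manifold satisfying \eqref{eq:class}, with $\kappa\in\{1,2\}$, or a limit space, with $\kappa=2$.
Let $0<\epsilon\le c$, and let $\tilde d$ satisfy \eqref{eq:pseudo}.
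Then, with probability at least $1-C\epsilon^{-m}e^{-cn\epsilon^m}$, the graph of $\tilde d$ is $C\delta$-accurate, where
\[
\delta=\epsilon^{\min\{1,m/2\}}+(n\epsilon^m)^{-1/2}+V_{1,\epsilon}+\epsilon^{-m}S_\epsilon+\tau/\epsilon .
\]
\end{theorem}

\begin{proof}
For a manifold, combine Lemma~\ref{lem:mis} with Propositions~\ref{prop:Z} and~\ref{prop:det}.

Let $M$ be a limit of manifolds $M_t$.
By Skorokhod's representation theorem, we can draw data sets $X^t$ on $M_t$ and $X$ on $M$ so that $x^t_i\to x_i$ almost surely for each $i$.
Let $A$ be the graph of $\tilde d$ on $X$.
We use this same matrix on every $X^t$, so the forms $\E_n$ and $\|\cdot\|_n$ do not depend on $t$.
Almost surely, no $d_{ij}$ equals $\epsilon$.
By this and \eqref{eq:room}, for large $t$ the matrix $A$ is admissible for $X^t$ and has the same mismatch as on $X$.

By Fatou's lemma, with high probability the conclusion of Proposition~\ref{prop:Z} holds for $X^t$ for infinitely many $t$.
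With high probability, Lemma~\ref{lem:mis} also bounds the mismatch on $X$.
Since $V_{1,\epsilon}(M_t)\to V_{1,\epsilon}(M)$, Proposition~\ref{prop:det} then shows that $A$ is $C\delta$-accurate for $(M_t,X^t)$ for infinitely many $t$.
By Section~\ref{sec:lim}, the eigenvalues and gaps converge.
Along a subsequence, the bases in (b) converge uniformly to an orthonormal basis of $\spanv\{f_k,\dots,f_l\}$.
So (a) and (b) pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:EV} and~\ref{thm:EF}]
Take $\kappa=2$, $\tau=0$ and $l=k$.
Here $n\epsilon^m=\epsilon^{-2}\log n$, so $\delta\le C\delta_0$.
The failure probability is at most $Cn^{1-c\epsilon^{-2}}$, and this is at most $Cn^{-\beta}$ once $c\epsilon^{-2}\ge2\beta$.
\end{proof}

Finally, we recover \cite[Theorems 7.1--7.4]{In}, reading all continuous norms there as norms of $L^2(\nu)$.
For $p>2$ and $a\in(0,1)$, those theorems use the error
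\[
\delta_{p,\epsilon,a}=a+\epsilon^{\min\{1,\frac m{p-2}\}-\frac2p}+V_{p,\epsilon}\,\epsilon^{-\frac2p}+\epsilon^{-m}S_\epsilon .
\]

\begin{corollary}\label{cor:In}
In the setting of Theorem~\ref{thm:full}, there is a constant $C_2$ such that, if $C_2(a+\epsilon)\le1$, the following hold with probability at least
\[
1-3(\epsilon^{-2m}+n^3)\exp\bigl(-na^2\epsilon^{m+4/p}\bigr)-n^2\tau\epsilon^{m-1}.
\]
\begin{enumerate}
\item[\textup{(i)}] $|\lambda_j^n-\lambda_j|\le C_2\delta_{p,\epsilon,a}$ for $j\le l$.
\item[\textup{(ii)}] In the notation of \textup{(b)}, let $C_2\delta_{p,\epsilon,a}\le F\le\gamma^2$, and let $P$ be the orthogonal projection onto $\spanv\{\phi_k,\dots,\phi_l\}$.
Then $\|g_j-\phi_j\|_n\le\sqrt F$, and every $f\in\spanv\{f_k,\dots,f_l\}$ satisfies
\[
\|f-Pf\|_n\le\sqrt F\,\|f\|,\qquad \bigl|\|Pf\|_n-\|f\|\bigr|\le F\|f\| .
\]
\end{enumerate}
\end{corollary}

The eigenvector statements of \cite{In} are the case $F=C_2(\delta_{p,\epsilon,a}+\tau/\epsilon+(\lambda_l-\lambda_k)\gamma)$.
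There the condition $F\le\gamma^2$ already forces $C_2(a+\epsilon)\le1$ and $\tau\le\epsilon/4$.

\begin{proof}
The claim is vacuous unless $na^2\epsilon^m\ge1$ and $n^2\tau\epsilon^{m-1}\le1$.
In that case $(n\epsilon^m)^{-1/2}\le a$ and $\tau/\epsilon\le a$.
The exponent $\min\{1,\frac m{p-2}\}-\frac2p$ equals $1-2/p$ if $p\le m+2$, and is at most $m/p$ otherwise.
So it never exceeds $m/(m+2)\le\min\{1,m/2\}$.
Together with $V_{1,\epsilon}\le CV_{p,\epsilon}$, this shows $\delta\le C\delta_{p,\epsilon,a}$.
For large $C_2$ we also have $C\epsilon^{-m}e^{-cn\epsilon^m}\le\epsilon^{-2m}e^{-na^2\epsilon^m}$.
Hence, with the stated probability, the graph is $\delta'$-accurate for some $\delta'\le C\delta_{p,\epsilon,a}$.
This proves (i).

In (ii), take $C_2$ so large that $3l\delta'\le F\le\gamma^2$.
Then $\|g_j-\phi_j\|_n^2\le2\delta'$.
Expanding a unit function $f$ in the basis $g_j$ gives $\|f-Pf\|_n^2\le2l\delta'$ and $|\|f\|_n^2-1|\le l\delta'$.
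By Pythagoras' theorem, $|\|Pf\|_n-1|\le|\|Pf\|_n^2-1|\le3l\delta'$.
\end{proof}

\appendix
\section{A Lipschitz bound for eigenfunctions with a Lipschitz weight}\label{app}

Treating the weight as a bounded drift avoids any assumption on its Hessian.

\begin{lemma}\label{lem:lip}
Let $(M,\rho)$ satisfy \eqref{eq:class}, and let $\Delta f=\lambda f$ with $\lambda\le\lambda_*$.
Then $f\in C^1(M)$ and $\|f\|_{\Lip}\le C(\lambda_*)\|f\|$.
\end{lemma}

\begin{proof}
The equation reads $\Delta_gf=2\langle\nabla\log\rho,\nabla f\rangle+\lambda\rho^{\kappa-2}f$.
Its coefficients are bounded, so $f\in W^{2,p}$ for all finite $p$.
Thus $f\in C^1$ and $\|\Delta_gf\|_\infty\le C(1+\lambda)\|f\|_{\Lip}$.
For $0<t\le1$, the unweighted heat semigroup $P_t=e^{-t\Delta_g}$ satisfies
\[
\|P_th\|_\infty\le Ct^{-m/4}\|h\|,\qquad \|P_th\|_{\Lip}\le Ct^{-1/2}\|h\|_\infty .
\]
These are the Li--Yau heat kernel bound \cite{LY}, combined with \eqref{eq:vol}, and the reverse local Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}.
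From $f=P_tf+\int_0^tP_s\Delta_gf\,ds$ we obtain
\[
\|f\|_{\Lip}\le Ct^{-\frac12-\frac m4}\|f\|+C(1+\lambda)\sqrt t\,\|f\|_{\Lip}.
\]
Choose $t$ with $C(1+\lambda_*)\sqrt t\le1/2$ and absorb the last term.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aino} M.~Aino, \emph{Convergence of Laplacian eigenmaps and its rate for submanifolds with singularities}, MR4804972.
\bibitem{BO} I.~Babu\v ska and J.~Osborn, \emph{Eigenvalue problems}, Handbook of Numerical Analysis II, North-Holland, 1991.
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BN} M.~Belkin and P.~Niyogi, \emph{Laplacian eigenmaps for dimensionality reduction and data representation}, Neural Comput. 15 (2003).
\bibitem{BBG} P.~B\'erard, G.~Besson and S.~Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. 4 (1994).
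\bibitem{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014).
\bibitem{CG} J.~Calder and N.~Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs}, Appl. Comput. Harmon. Anal. 60 (2022).
\bibitem{CV} Y.~Capdeboscq and M.~Vogelius, \emph{A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction}, M2AN Math. Model. Numer. Anal. 37 (2003).
\bibitem{CC1} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem{CC3} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000).
\bibitem{Cheng} S.~Y.~Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975).
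\bibitem{CL} R.~Coifman and S.~Lafon, \emph{Diffusion maps}, Appl. Comput. Harmon. Anal. 21 (2006).
\bibitem{Div} V.~Divol, \emph{Spectral stability of empirical metric-measure Laplacians}, arXiv:2608.23150.
\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein and D.~Slep\v cev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. 20 (2020).
\bibitem{GLV} N.~Garc\'ia Trillos, C.~Li and R.~Venkatraman, \emph{Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds}, arXiv:2506.00171.
\bibitem{GMS} N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).
\bibitem{In} M.~Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.
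\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{Tal} M.~Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995).
\bibitem{Tiw} A.~Tiwari, \emph{A weighted discretization of Riemannian manifolds with lower Ricci bounds}, arXiv:2608.02405.
\end{thebibliography}

\end{document}
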